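\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\mis}{\mathrm{mis}}

\title{Short proofs of two theorems on maximal sum-free sets\\ in Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite Abelian group $G$, let $f_{\max}(G)$ count the maximal sum-free subsets of $G$, and let $\mu(G)$ be their largest size. Balogh, Garcia, Liu and Yang proved that $f_{\max}(G)\le 2^{(1/2-c)\mu(G)}$ for all large groups $G\ne\Z_2^k$ of even order, with $c>10^{-64}$. They also found infinitely many groups with $2^{(1/2+c)\mu(G)}\le f_{\max}(G)\le 3^{(1/3-c)\mu(G)}$, where $c=10^{-4}$.

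We give short proofs of both theorems, with $c=1/2000$. We keep the standard reduction to link graphs. The rest follows from one elementary lemma on maximal independent sets, together with the observation that opposite vertices $x$ and $-x$ of a link graph are non-adjacent and share many neighbors.
\end{abstract}

\section{Introduction}

A subset of an Abelian group is \textit{sum-free} if it contains no solution of $x+y=z$, where $x=y$ is allowed. It is \textit{maximal} if no other sum-free set contains it. Cameron and Erd\H os~\cite{CE} asked how many maximal sum-free subsets $\{1,\dots,n\}$ has, and Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST1,BLST2} showed that the answer is $\Theta(2^{n/4})$.

For an Abelian group $G$ of order $n$, write $f_{\max}(G)$ for the number of maximal sum-free sets and $\mu(G)$ for the largest size of a sum-free set. We say that $G$ has \textit{type I($p$)} if $p$ is the least prime factor of $n$ with $p\equiv2\pmod 3$. For such groups, Diananda and Yap~\cite{DY} proved that $\mu(G)=(p+1)n/(3p)$. In particular, $\mu(G)=n/2$ when $n$ is even.

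It was shown in~\cite{BLST2} that $f_{\max}(G)\le3^{(1/3+o(1))\mu(G)}$ for all $G$, and that $f_{\max}(\Z_2^k)=2^{(1/2+o(1))\mu(\Z_2^k)}$. Liu and Sharifzadeh~\cite{LS} proved that almost all groups of even order have exponentially fewer than $2^{\mu(G)/2}$ maximal sum-free sets, and suggested that $\Z_2^k$ is the only exception. Balogh, Garcia, Liu and Yang~\cite[Theorem~1.2]{BGLY} established this with a constant $c>10^{-64}$. We reprove their theorem in the following form.

\begin{theorem}\label{thm:even}
Let $c=1/2000$. If $G$ is an Abelian group of sufficiently large even order, and $G$ is not of the form $\Z_2^k$, then
\[
f_{\max}(G)\le 2^{(1/2-c)\mu(G)}.
\]
\end{theorem}

Hassler and Treglown~\cite{HT} asked whether $f_{\max}(G)^{1/\mu(G)}$ can stay strictly between $2^{1/2}$ and $3^{1/3}$. By~\cite[Theorem~1.5]{BGLY} it can, for infinitely many groups of type I. The same method gives this result too, with $1/2000$ in place of $10^{-4}$.

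\begin{theorem}\label{thm:growth}
Let $c=1/2000$. If $G$ has type I($23$), and its order is sufficiently large and divisible by $9$, then
\[
2^{(1/2+c)\mu(G)}\le f_{\max}(G)\le 3^{(1/3-c)\mu(G)}.
\]
\end{theorem}

This covers the cyclic groups of order $23\cdot3^k$ for large $k$, as well as the groups $\Z_3^2\oplus\Z_{23}\oplus\Z_p$, with $p$ a large prime, used in~\cite{BGLY}.

Both upper bounds reduce to estimating the number $\mis(\Gamma)$ of maximal independent sets in a link graph $\Gamma$. In~\cite{BGLY} this is done through a sharp bound on $\mis(\Gamma)$ in terms of the matching number, whose proof has seven cases. The theorem on even orders further needs three stability versions of that bound, an analysis of the components of $\Gamma$, and the main theorem of~\cite{LS}. We use none of these. Our only graph-theoretic tool is the next lemma. Throughout the paper,
\[
\alpha=4/3,\qquad \beta=1.381,\qquad \gamma=3^{1/3},
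\]
so that $\alpha<\beta<\sqrt2<\gamma$.

\begin{lemma}\label{lem:core}
Every graph $\Gamma$ has vertex sets $W\subseteq U\subseteq V(\Gamma)$ such that
\begin{itemize}
\item[(i)] $\Gamma[U]$ has maximum degree at most $3$;
\item[(ii)] every component of $\Gamma[W]$ is an edge or a triangle;
\item[(iii)] $\mis(\Gamma)\le\alpha^{|V(\Gamma)\setminus U|}\,\beta^{|U\setminus W|}\,\mis(\Gamma[W])$.
\end{itemize}
\end{lemma}

Lemma~\ref{lem:core} is a stability form of the bounds of Moon and Moser~\cite{MM} and of Hujter and Tuza~\cite{HuTu}. It is close to results of Kahn and Park~\cite{KP}, Palmer and Patk\'os~\cite{PP}, and Liu and Sharifzadeh~\cite[Lemma~3.5]{LS}. The idea of removing vertices of large degree until only paths and cycles remain is taken from~\cite{KP}; here we carry it out by an extremal choice of $U$ and $W$.

The new point is how the lemma is applied. In a link graph, $x$ and $-x$ are non-adjacent, but both are joined to $s-x$ whenever $s$ belongs to the set defining the graph. So $W$ cannot contain all three when $2x\ne0$. This lets us bound $W$ without determining the structure of the link graph. The other results of~\cite{BGLY}, on distinct sum-free sets and on the matching number, are not reproved here.

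\paragraph{Organization.} Section~\ref{sec:mis} proves Lemma~\ref{lem:core}, and Section~\ref{sec:prelim} sets up link graphs. Theorems~\ref{thm:growth} and~\ref{thm:even} are then derived, independently of each other, in Sections~\ref{sec:growth} and~\ref{sec:even}.

\section{Maximal independent sets via edges and triangles}\label{sec:mis}

For $X\subseteq V(\Gamma)$ put $m(X)=\mis(\Gamma[X])$, with $m(\varnothing)=1$. Let $N[v]$ be the closed neighborhood of $v$. Splitting the maximal independent sets according to whether they contain $v\in X$ gives the standard inequality
\begin{equation}\label{eq:branch}
m(X)\le m(X\setminus\{v\})+m(X\setminus N[v]).
\end{equation}
We will use that $2.633<\beta^3<2.634$, $\beta^4>3.637$, $\beta^5>5$ and $\beta^6>6$.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Choose $U\subseteq V(\Gamma)$ maximizing $m(U)/\alpha^{|U|}$, and then $W\subseteq U$ maximizing $m(W)/\beta^{|W|}$. Comparing $U$ with $V(\Gamma)$, and $W$ with $U$, gives (iii).

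If $\Gamma[U]$ had a vertex of degree at least $4$, then \eqref{eq:branch} and the choice of $U$ would give
\[
m(U)\le(\alpha^{-1}+\alpha^{-5})\,m(U)<m(U).
\]
This proves (i). Since $\beta^{-1}+\beta^{-4}<1$, the same argument shows that $\Gamma[W]$ has maximum degree at most $2$, so its components are paths and cycles. If $C$ is the vertex set of one of them, then $m(W)=m(C)\,m(W\setminus C)$, so the choice of $W$ forces $m(C)\ge\beta^{|C|}$. It remains to see that only edges and triangles satisfy this.

Let $p_k$ count the maximal independent sets of the $k$-vertex path. Then $p_0=p_1=1$ and $p_2=2$, and $p_k=p_{k-2}+p_{k-3}$ for $k\ge3$, as exactly one of the first two vertices is used. In a cycle of length $k\ge4$ with consecutive vertices $a,v,b$, a maximal independent set contains $v$, or contains $a$, or contains $b$ but not $a$. So there are at most $q_k=2p_{k-3}+p_{k-4}$ such sets. The sequence $q_k$ obeys the same recurrence as $p_k$, and
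\[
(p_3,p_4,p_5)=(2,3,4),\qquad(q_4,q_5,q_6)=(3,5,6).
\]
Since $\beta^3>\beta+1$, induction gives $p_k<\beta^k$ for $k\ge3$ and $q_k<\beta^k$ for $k\ge4$. Also $p_1<\beta$, and (ii) follows.
\end{proof}

If $B$ is the set of vertices in the triangles of $\Gamma[W]$, then
\begin{equation}\label{eq:W}
\mis(\Gamma[W])=2^{(|W|-|B|)/2}\,\gamma^{|B|}\le\gamma^{|W|}.
\end{equation}
In particular, the lemma contains the Moon--Moser bound $\mis(\Gamma)\le\gamma^{|V(\Gamma)|}$.

\section{Preliminaries}\label{sec:prelim}

We quote two results, on which~\cite{LS} and~\cite{BGLY} also rely. The first is the container theorem of Green and Ruzsa~\cite[Proposition~2.1]{GR}, with Green's removal lemma~\cite[Theorem~1.5]{Green} applied to each container. All $o(n)$ terms are uniform over groups of order $n$.

\begin{lemma}[\cite{Green,GR}]\label{lem:container}
Every Abelian group $G$ of order $n$ has a family $\cF$ of $2^{o(n)}$ subsets such that each sum-free subset of $G$ lies in a member of $\cF$, and each member of $\cF$ is the union of a sum-free set and a set of size $o(n)$.
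\end{lemma}

For a prime $p=3k+2$, let $M_p$ be the sum-free set $\{k+1,\dots,2k+1\}\subseteq\Z_p$.

\begin{lemma}[{\cite[Lemma~5.6]{GR}}]\label{lem:structure}
In a group $G$ of type I($p$) and order $n$, every sum-free set with more than $\frac{p+2}{3(p+1)}n$ elements lies in $\varphi^{-1}(M_p)$ for some homomorphism $\varphi\colon G\to\Z_p$.
\end{lemma}

\subsection{Reduction to link graphs}

The following definition and reduction go back to~\cite{BLST1,BLST2}. We delete the vertices that usually carry loops.

\begin{defn}
Let $A,S\subseteq G$ be disjoint sum-free sets, and put $T=S\cup(-S)$. The vertices of the \textit{link graph} $\Gamma(A,S)$ are the $x\in A$ for which $S\cup\{x\}$ is sum-free. Distinct vertices $x,y$ are adjacent if $x+y\in S$ or $x-y\in T$.
\end{defn}

\begin{lemma}\label{lem:reduction}
If $G$ has type I($p$) and order $n$, then $f_{\max}(G)\le2^{o(n)}\max\mis(\Gamma(A,S))$. The maximum is over disjoint sum-free sets $A,S$ such that either $|A|\le\frac{p+2}{3(p+1)}n$, or $A=\varphi^{-1}(M_p)$ for a surjective homomorphism $\varphi\colon G\to\Z_p$.
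\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:container} and~\ref{lem:structure}, each $F\in\cF$ satisfies $|F\setminus A|=o(n)$ for a sum-free set $A$ of one of the two stated kinds. Fix such an $A$ for each $F$. Given a maximal sum-free set $I$, choose $F\supseteq I$ and put $S=I\setminus A$. There are $2^{o(n)}$ possibilities for $(F,S)$, so it is enough to show that $I\cap A$ is a maximal independent set of $\Gamma=\Gamma(A,S)$.

Clearly $I\cap A\subseteq V(\Gamma)$. For $J\subseteq V(\Gamma)$, a solution of $x+y=z$ in $S\cup J$ lies neither in $J$ nor in $S\cup\{v\}$ for a single $v\in J$. It therefore consists of two distinct elements of $J$ and one element of $S$. Hence $S\cup J$ is sum-free exactly when $J$ is independent, and the maximality of $I$ finishes the proof.
\end{proof}

\subsection{Opposite vertices}

Given $\Gamma=\Gamma(A,S)$, we always take $U$ and $W$ from Lemma~\ref{lem:core}, and put $R=A\setminus W$. Since $1<\alpha<\beta$, part (iii) of that lemma gives
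\begin{equation}\label{eq:R}
\mis(\Gamma)\le\beta^{|R|}\,\mis(\Gamma[W]).
\end{equation}
We will show that $R$ is large by means of the following observation.

\begin{lemma}\label{lem:opposite}
Suppose that $x,-x\in W$ and $2x\ne0$. Then $x$ and $-x$ are non-adjacent, and $W$ is disjoint from $(S-x)\cup(S+x)$.
\end{lemma}

\begin{proof}
Both $S\cup\{x\}$ and $S\cup\{-x\}$ are sum-free, so none of $0,2x,-2x$ lies in $S$. Thus $x$ and $-x$ are non-adjacent. Let $s\in S$ and $y=s\pm x$. Then $y\notin\{x,-x\}$, and if $y\in W$, then $y$ is adjacent to both $x$ and $-x$. This is impossible, as the components of $\Gamma[W]$ are complete graphs.
\end{proof}

\section{Groups of intermediate growth}\label{sec:growth}

The lower bound below is the construction used in~\cite{BLST2,LS,BGLY}. The choice of the prime $23$, and the division into cases according to $\varphi(S)$, follow~\cite{BGLY}.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
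Let $n=|G|$ and $N=\mu(G)=8n/23$. As $9$ divides $n$, there is a surjective homomorphism $\psi\colon G\to\Z_3$, and its kernel contains an element $t$ of order $3$. The set $\psi^{-1}(1)$ consists of $n/9$ cosets of $\langle t\rangle$. Choosing one element from each coset and adjoining $t$ gives a sum-free set. No sum-free set contains two different sets of this form, since their union contains $t$ and two elements differing by $t$. Hence
\[
f_{\max}(G)\ge3^{n/9}>2^{0.506N}.
\]

For the upper bound, by Lemma~\ref{lem:reduction} it suffices to show that $\mis(\Gamma)\le3^{(1/3-1/1728)N}$ for each link graph $\Gamma=\Gamma(A,S)$ occurring there. If $|A|\le25n/72=575N/576$, this is the bound $\mis(\Gamma)\le\gamma^{|A|}$. So let $A=\varphi^{-1}(\{8,\dots,15\})$. Then $|A|=N$ and $\varphi(S)\subseteq\{-7,\dots,7\}$.

\begin{claim}
$|R|\ge N/24$.
\end{claim}

\begin{poc}
Suppose first that some $s\in S$ has $\varphi(s)\in\{-4,\dots,4\}$. Replacing $\varphi$ by $-\varphi$ does not change $A$, so we may assume that $\varphi(s)\in\{0,\dots,4\}$. For each of the $N/8$ elements $x$ with $\varphi(x)=12$, we have $2x\ne0$ and $x,-x,s-x\in A$. By Lemma~\ref{lem:opposite}, one of these three lies in $R$. Each of them determines $x$, so $3|R|\ge N/8$.

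Otherwise $\varphi(T)\subseteq\{\pm5,\pm6,\pm7\}$. If $\varphi(x)=12$, then $\varphi$ maps $(x+T)\cup(S-x)$ into $\{4,\dots,7\}\cup\{16,\dots,19\}$, so $x$ has no neighbor in $\Gamma$. As $\Gamma[W]$ has no isolated vertex, $x\in R$. Thus $|R|\ge N/8$.
\end{poc}

Since $\beta/\gamma<0.958$, the claim together with \eqref{eq:W} and \eqref{eq:R} gives
\[
\mis(\Gamma)\le\beta^{|R|}\gamma^{N-|R|}\le\gamma^N(\beta/\gamma)^{N/24}<3^{(1/3-0.001)N}.\qedhere
\]
\end{proof}

\section{Groups of even order}\label{sec:even}

For the numerical estimates in this section, note that $\log_2\alpha<0.41504$, $\log_2\beta<0.46572$ and $\log_2\gamma<0.52833$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $n=|G|$ and $N=\mu(G)=n/2$. By Lemma~\ref{lem:reduction} with $p=2$, it suffices to show that
\[
\mis(\Gamma)\le2^{(1/2-0.0009)N}
\]
for each link graph $\Gamma=\Gamma(A,S)$ occurring there. If $|A|\le4n/9$, then $\mis(\Gamma)\le\gamma^{8N/9}<2^{0.47N}$. So let $A=G\setminus H$ for a subgroup $H$ of index $2$. Then $|A|=N$ and $T\subseteq H\setminus\{0\}$. We may assume that $S\ne\varnothing$, as otherwise $\mis(\Gamma)=1$.

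\paragraph{Case 1.} $|T|\ge4$.\\
Put $d=|T|$, and suppose that $\Gamma[X]$ has maximum degree at most $k\le3$. Count the pairs $(x,y)\in X\times(A\setminus X)$ with $y-x\in T$. Each $x$ is in at least $d-k$ of them and each $y$ is in at most $d$, so $(d-k)|X|\le d(N-|X|)$. Therefore
\[
|X|\le\frac{dN}{2d-k}\le\frac{4N}{8-k}.
\]
In particular, $|U|\le4N/5$ and $|W|\le2N/3$. By Lemma~\ref{lem:core}(iii) and \eqref{eq:W},
\[
\mis(\Gamma)\le\alpha^N(\beta/\alpha)^{|U|}(\gamma/\beta)^{|W|}\le\big(\alpha^{1/5}\beta^{2/15}\gamma^{2/3}\big)^N<2^{0.498N}.
\]

\paragraph{Case 2.} $|T|\le3$.\\
At most one element of $S$ has its negative outside $S$, since two such elements would give $|T|\ge4$. So we can fix $s\in S$ with $T=S\cup\{-s\}$. Recall that $B$ is the set of vertices in the triangles of $\Gamma[W]$.

\begin{claim}\label{cl:one}
$|R|\ge N/6$.
\end{claim}

\begin{poc}
Since $G\ne\Z_2^k$, the solutions of $2x=0$ form a proper subgroup of $G$. At most half of this subgroup lies outside $H$, so $A$ contains at most $n/4=N/2$ solutions. For each of the other $x\in A$, Lemma~\ref{lem:opposite} puts one of $x,-x,s-x$ in $R$. Hence $3|R|\ge N/2$.
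\end{poc}

\begin{claim}\label{cl:two}
$-B\subseteq R$, and so $|B|\le|R|$.
\end{claim}

\begin{poc}
Suppose that $xyz$ is a triangle of $\Gamma[W]$ and that $-x\in W$. All neighbors of $x$ lie in $(S-x)\cup(S+x)\cup\{x-s\}$. If $2x\ne0$, then Lemma~\ref{lem:opposite} forces $y=z=x-s$, which is absurd.

Thus $x=-x$, and so $y=x+a$ and $z=x+b$ with distinct $a,b\in T$. As $y$ and $z$ are adjacent, $a+b$ or $a-b$ lies in $T$. Either way, each of $a$ and $b$ is a sum of two elements of $T$. No $u\in S\cap(-S)$ is such a sum, because an equation $u=\pm s_1\pm s_2$ with $s_1,s_2\in S$ contradicts sum-freeness for every choice of signs. Hence $\{a,b\}=\{s,-s\}$. But then $z=-y$, and Lemma~\ref{lem:opposite} says that $y$ and $z$ are non-adjacent.
\end{poc}

We have $\gamma>\sqrt2$ and $\log_2(\beta\gamma/2)<-0.0059$. So \eqref{eq:W}, \eqref{eq:R} and Claims~\ref{cl:one} and~\ref{cl:two} give
\[
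\mis(\Gamma)\le2^{N/2}\Big(\frac{\beta}{\sqrt2}\Big)^{|R|}\Big(\frac{\gamma}{\sqrt2}\Big)^{|B|}
\le2^{N/2}\Big(\frac{\beta\gamma}{2}\Big)^{|R|}
\le2^{N/2}\Big(\frac{\beta\gamma}{2}\Big)^{N/6}<2^{(1/2-0.0009)N}.\qedhere
\]
\end{proof}

\end{document}
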